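\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{The possible limits,\\ degenerate equilibria included,\\ of a stochastic approximation process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords}: stochastic approximation, generalized Polya urns, avoidance of traps, conditional Central Limit Theorem.

\medskip
\noindent{\bf AMS Subject Classification}: 62L20, 60F05, 37C70

\begin{abstract}
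We determine the possible limits of a stochastic approximation process with steps of order $1/n$, smooth mean field and nondegenerate noise, in every dimension and without hyperbolicity assumptions. An attainable set of equilibria contains the limit with positive probability if and only if its basin for the mean differential equation has positive Lebesgue measure.
\end{abstract}

\section{Introduction}

An urn holds balls of $d+1$ colors. At each step one ball is added, and its color is drawn from a distribution $f(x)$ that depends on the current vector $x$ of proportions. The proportions then follow the equation $\dot x=F(x)$, with $F(x)=f(x)-x$, in noisy steps of size about $1/n$. This urn, studied in \cite{HLS,AEK}, is the prototype of a stochastic approximation process. Stochastic gradient descent and many models of reinforcement learning have the same form. If such a process converges, its limit is a zero of $F$. The problem of traps asks which zeros are limits with positive probability.

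For two colors, Hill, Lane and Sudderth \cite{HLS} treated the zeros at which $F$ changes sign, and Pemantle \cite{Pem91} those at which it does not; see also \cite{Kar}. In higher dimension the answer is known in two situations. An asymptotically stable equilibrium that the process can approach is a possible limit \cite{AEK,Ben}. An equilibrium at which $DF$ has an eigenvalue with positive real part is not \cite{Pem90,BD,Ben,MHKC}, and this has been extended to certain traps that repel at a slower than exponential rate \cite{Tar,RT}. As far as we know, no criterion was available for the remaining equilibria, at which $DF$ has eigenvalues on the imaginary axis and the flow may attract some nearby points and repel others. They include non-strict saddles in optimization, mixed equilibria of zero-sum games, and urns at a critical value of a parameter.

We settle the problem for $C^3$ mean fields and steps of order $1/n$. The criterion is the one in Milnor's definition of an attractor \cite{Mil}: the basin must have positive Lebesgue measure. The law of the noise plays no role, the equilibria need not be isolated, and the basin need not contain an open set. For example, stochastic gradient descent can converge to the critical point of $x_1^3+x_2^3$, while it almost surely avoids that of $x_1^3-3x_1x_2^2$. Both Hessians vanish.

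The idea comes from Aletti, May and Secchi \cite{AMS}. Building on Crimaldi \cite{Cri}, they show that the limit of a randomly reinforced urn is, conditionally on the past, asymptotically Gaussian at scale $n^{-1/2}$, and they conclude that it has no point masses. We cannot apply this to the limit itself, which may well have point masses. We apply it to the \emph{asymptotic phase}, the initial point of the deterministic orbit that the process ends up following. Such orbits come from the shadowing theory of Bena\"im and Hirsch \cite{BH,Ben}. We prove that the phase is conditionally close to a Gaussian in total variation, so that it misses null sets and can hit sets of positive measure. Passing from a Gaussian approximation with a rate to a density is an idea of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}.

Section 2 describes the model, Section 3 states the results and Section 4 proves them. The last section says what is left open.

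\section{Model description and notations}

Let $O\subset\R^d$ be open and let $F:O\to\R^d$ be of class $C^3$. Let $\{x_n\}$ be a process with values in $O$, adapted to a filtration $\{\cF_n\}$, such that
\begin{equation}\label{eq:sa}
x_{n+1}=x_n+\gamma_n\big(F(x_n)+\xi_{n+1}+r_{n+1}\big),\qquad n=1,2,\dots,
\end{equation}
with $\{\xi_n\}$ and $\{r_n\}$ adapted. Write $\E_n$, $\PP_n$ and $\Cov_n$ for expectation, probability and covariance given $\cF_n$. Throughout the paper we assume that, for some positive constants $\gamma_-,\gamma_+,K$ and some $\alpha\in(0,1]$:
\begin{itemize}
\item[(A1)] the steps are deterministic and $\gamma_-/n\le\gamma_n\le\gamma_+/n$;
\item[(A2)] $\E_n\xi_{n+1}=0$, $|\xi_{n+1}|\le K$ and $|r_{n+1}|\le K/n$;
\item[(A3)] $\Cov_n(\xi_{n+1})=\Sigma(x_n)$, where $\Sigma$ is a locally $\alpha$-H\"older function on $O$ whose values are nonnegative definite matrices.
\end{itemize}
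The noise may be discrete.

An \emph{equilibrium} is a point $p\in O$ with $F(p)=0$. Since $\sum\gamma_n(\xi_{n+1}+r_{n+1})$ converges almost surely and $\sum\gamma_n=\infty$, a limit of $\{x_n\}$ in $O$ is almost surely an equilibrium. Let $E^s(p)$ be the invariant subspace of $DF(p)$ that corresponds to the eigenvalues with negative real part. We call $p$
\begin{itemize}
\item \emph{linearly unstable} if $DF(p)$ has an eigenvalue with positive real part;
\item \emph{excited} if $E^s(p)+\operatorname{range}\Sigma(p)=\R^d$, as happens when $\Sigma(p)$ is invertible;
\item \emph{attainable} if, for every neighborhood $U$ of $p$, $\PP(x_n\in U)>0$ for infinitely many $n$.
\end{itemize}

Let $\Phi_t$ be the flow of $\dot x=F(x)$. For a Borel set $S$ of equilibria, the \emph{basin} $\cB(S)$ is the set of $x\in O$ such that $\Phi_t(x)$ exists for all $t\ge0$ and converges to a point of $S$. For $U$ open, $\cB(S,U)$ is the set of points whose forward orbit stays in $U$ and converges to a point of $S\cap U$. We write $\{\lim x_n\in S\}$ for the event that $\{x_n\}$ converges to a point of $S$, and $\Leb$ for Lebesgue measure.

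\section{Main results}

The basin of a linearly unstable equilibrium is a null set. The first theorem shows that this property alone is enough for the nonconvergence proved in \cite{Pem90}.

\begin{theorem}\label{th:null}
Let $S$ be a Borel set of excited equilibria. If $\Leb\cB(S)=0$, then $\PP(\lim x_n\in S)=0$.
\end{theorem}

When $F\equiv0$ we have $\cB(S)=S$, and the theorem contains a statement on point masses of the kind proved in \cite{AMS}. The converse was known for attractors and for touchpoints on the line. It holds in general.

\begin{theorem}\label{th:pos}
Let $S$ be a Borel set of excited and attainable equilibria. If $\Leb\cB(S)>0$, then $\PP(\lim x_n\in S)>0$.
\end{theorem}

Take the urn of the introduction, with all colors initially present and with $f$ of class $C^3$ and strictly positive. Here $O$ is the open simplex, $\Sigma$ is invertible on its tangent space, and every equilibrium is attainable, because every finite sequence of draws has positive probability. Hence the limit of the urn has exactly the same null sets as the limit of $\Phi_t(x)$ with $x$ uniform on the simplex.

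The criterion can often be made explicit. For gradient descent, the next theorem decides the degenerate critical points whose cubic term is generic.

\begin{theorem}\label{th:cubic}
Let $F=-\nabla W$ with $W$ of class $C^4$. Let $p$ be an excited and attainable critical point whose Hessian is nonnegative definite, with kernel $N\ne\{0\}$. Put $\cC(v)=\frac16D^3W(p)[v,v,v]$ for $v\in N$. Assume that the critical points of $\cC$ on the unit sphere of $N$ are nondegenerate and have nonzero values. Then $\PP(x_n\to p)>0$ if and only if $\cC$ has, on that sphere, a local minimum with a positive value.
\end{theorem}

On the circle, $v_1^3+v_2^3$ has such a minimum at $(1,1)/\sqrt2$, whereas all local minima of $v_1^3-3v_1v_2^2$ have value $-1$. This gives the example of the introduction.

\begin{theorem}\label{th:vol}
Assume that the equilibria are excited and form a null set, and that $\operatorname{div}(wF)\ge0$ on $O$ for some positive $C^1$ function $w$. Then almost surely $\{x_n\}$ has no limit in $O$.
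\end{theorem}

As an application, let two players with payoffs $a_{ij},b_{ij}>0$ and completely mixed strategies $p_n,q_n$ draw actions $i,j$ independently and update by
\[
p_{n+1}=p_n+\gamma_na_{ij}(e_i-p_n),\qquad q_{n+1}=q_n+\gamma_nb_{ij}(e_j-q_n),
\]
where $\gamma_na_{ij},\gamma_nb_{ij}<1$. For learning rules of this type, linearly unstable equilibria are avoided \cite{HP}, and cycling has positive probability in $2\times2$ games such as matching pennies \cite{Pos}. The mean field is the replicator equation. It preserves the density $1/(\prod_ip_i\prod_jq_j)$, as one sees in the coordinates $\log(p_i/p_1)$, $\log(q_j/q_1)$. Interior equilibria are excited. Indeed, if $u,v$ have mean zero under $p,q$ and $a_{ij}u_i+b_{ij}v_j=0$ for all $i,j$, then a positive $u_i$ would make every $v_j$ negative; hence $u=0$ and $v=0$. So in every game whose mean field is not identically zero, convergence to a completely mixed profile has probability zero.

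\section{Proofs and auxiliary results}

The main step is Proposition \ref{pr:clt}, which is prepared by Lemmas \ref{le:z} and \ref{le:phase}. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on the times $j,m,n$ or on the sample point.

We use two classical normal forms. The first is the center-stable manifold theorem, with the manifold straightened to $\{u=0\}$. The second is the reduction theorem, which straightens the center manifold and its stable foliation. Both are in \cite[Chapter 5]{SSTC}.

\begin{lemma}\label{le:nf}
Let $p$ be an equilibrium. Below, $R$ is a continuous matrix function with $R(p)=0$.
\begin{itemize}
\item[(i)] If $p$ is linearly unstable, there is a $C^2$ map $u$ from a neighborhood of $p$ to some $\R^l$, $l\ge1$, such that $u(p)=0$, $Du(p)$ is onto and vanishes on $E^s(p)$, and along orbits
\[
\dot u=(L_u+R(x))u,
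\]
where the eigenvalues of $L_u$ have positive real part.
\item[(ii)] Otherwise there are $C^2$ coordinates $H(x)=(y,z)\in\R^k\times\R^{d-k}$ near $p$ such that $H(p)=0$, $\ker Dy(p)=E^s(p)$, and along orbits
\[
\dot y=G(y),\qquad \dot z=(L_s+R(x))z.
\]
Here $G$ is $C^3$, $G(0)=0$, the eigenvalues of $DG(0)$ are purely imaginary and those of $L_s$ have negative real part.
\end{itemize}
\end{lemma}

The next lemma is known, and the argument is Pemantle's \cite{Pem90}. We include it because we need it for a whole neighborhood.

\begin{lemma}\label{le:unst}
Let $p$ be excited and linearly unstable. Then $p$ has a neighborhood $U$ such that almost surely $x_n\notin U$ for infinitely many $n$. Moreover, the points whose forward orbit stays in $U$ form a null set.
\end{lemma}

\begin{proof}
After a linear change of $u$, choose a small ball $U$ on which $Du$ is onto, $\langle u,(L_u+R)u\rangle\ge\beta|u|^2$ for some $\beta>0$, and the trace of $Du\,\Sigma\,Du^T$ is at least $c$. The last condition can be met because $p$ is excited. An orbit that stays in $U$ lies in $\{u=0\}$, which is null.

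Put $u_j=u(x_j)$ and $\zeta_{j+1}=Du(x_j)\xi_{j+1}$. If $x_j\in U$ and $j$ is large, Taylor's formula gives
\[
u_{j+1}=u_j+\gamma_j\big((L_u+R(x_j))u_j+\zeta_{j+1}\big)+O(j^{-2}).
\]
Let $e_j=u_j/|u_j|$, or any fixed unit vector if $u_j=0$. Then, for some $c_1>0$,
\begin{align}
\E_j|u_{j+1}|^2&\ge|u_j|^2+2\beta\gamma_j|u_j|^2-C|u_j|j^{-2}+c\gamma_j^2-Cj^{-3}\ge|u_j|^2+c_1j^{-2},\label{eq:u2}\\
|u_{j+1}|&\ge(1+\beta\gamma_j)|u_j|+\gamma_j\langle e_j,\zeta_{j+1}\rangle-Cj^{-2}.\label{eq:u1}
\end{align}
Take $n$ large with $x_n\in U$, and let $\sigma$ be the next exit time from $U$. Put $b^2=c_1/8$, and let $\tau$ be the first $j\ge n$ with $j=\sigma$ or $|u_j|\ge b/\sqrt n$. If $\tau>n$, then $|u_{j\wedge\tau}|\le2b/\sqrt n$ for all $j$, and \eqref{eq:u2} gives $c_1\PP_n(\tau=\infty)/n\le4b^2/n$. Hence $\PP_n(\tau<\infty)\ge1/2$.

Suppose $\tau<\sigma$. The martingale $\sum_{j\ge\tau}\gamma_j\langle e_j,\zeta_{j+1}\rangle$, stopped at $\sigma$, has variance at most $C/n$. A centered martingale with variance at most $v$ reaches $(-\infty,-a]$ with probability at most $v/(v+a^2)$. So, with conditional probability at least $c$, ours stays above $-b/(2\sqrt n)$. On that event \eqref{eq:u1} gives
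\[
|u_j|\ge\frac b{4\sqrt n}+\beta\sum_{i=\tau}^{j-1}\gamma_i|u_i|\qquad(\tau\le j\le\sigma),
\]
which forces $\sigma<\infty$. Thus $\PP_n(\sigma<\infty)\ge c$ for all large $n$, and L\'evy's zero-one law concludes the proof.
\end{proof}

From now until the end of Lemma \ref{le:steer}, $p$ is excited and not linearly unstable, and we use the coordinates of Lemma \ref{le:nf}(ii). If $k=0$ or $k=d$, statements about the missing coordinate are void, and $\R^0$ carries the unit mass.

After a linear change of $z$, we have $\langle z,L_sz\rangle\le-2\beta|z|^2$ for some $\beta>0$. Set
\[
\kappa=\min(2\gamma_-\beta,1/2),\qquad\eta=\kappa\alpha/64,\qquad\varepsilon=\eta/(3\gamma_+).
\]
After a linear change of $y$, we have $|\langle v,DG(0)v\rangle|\le\varepsilon|v|^2/4$. Multiply $G$ by $\chi(|y|)$, where $\chi$ is smooth, takes values in $[0,1]$, equals 1 near 0, and has both its support and $\sup_s|s\chi'(s)|$ small. We obtain a compactly supported field on $\R^k$, still called $G$, which is unchanged near 0 and satisfies $|\langle v,DG(y)v\rangle|\le\varepsilon|v|^2$ everywhere. By the variational equations, its flow $\Psi_t$ satisfies
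\begin{equation}\label{eq:psi}
\|D\Psi_t\|+\|D^2\Psi_t\|\le Ce^{3\varepsilon|t|},\qquad t\in\R.
\end{equation}

Let $U_s=H^{-1}\{|y|<s,\ |z|<s\}$, and let $\Gamma^*(y,z)$ be the matrix $Dy\,\Sigma\,Dy^T$ at $H^{-1}(y,z)$. It is positive definite at the origin because $p$ is excited. Fix $\delta>0$ so small that, on the closure of $U=U_\delta$, the field $G$ is unchanged, $\langle z,(L_s+R)z\rangle\le-\beta|z|^2$, and $\Gamma^*\ge cI$. Define $\Gamma(y)=\Gamma^*(\bar y,0)$, where $\bar y$ is the point of $\{|y|\le\delta\}$ nearest to $y$. Then $\Gamma$ is bounded, $\alpha$-H\"older and at least $cI$ on $\R^k$.

Put $(y_n,z_n)=H(x_n)$. If $x_n\in U$ and $n$ is large, then $x_{n+1}$ lies in the chart and
\begin{align}
y_{n+1}&=y_n+\gamma_n\big(G(y_n)+\zeta_{n+1}\big)+O(n^{-2}),\label{eq:y}\\
z_{n+1}&=z_n+\gamma_n\big((L_s+R(x_n))z_n+\zeta'_{n+1}\big)+O(n^{-2}),\label{eq:z}
\end{align}
where $(\zeta_{n+1},\zeta'_{n+1})=DH(x_n)\xi_{n+1}$.

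Fix a large $m$, work on the event $\{x_m\in U\}$, and let $\sigma$ be the first $n\ge m$ with $x_n\notin U$. For $n\ge\sigma$ we continue the sequence $\{y_n\}$ artificially by \eqref{eq:y}, with no error term. We take $\zeta_{n+1}$ equal to $\Gamma(y_n)^{1/2}$ times a fresh vector of independent signs, and we add these signs to the filtration. Set
\[
q_n=n/m,\qquad\theta=|z_m|+m^{-1/2},\qquad \hat z_n=|z_n|1_{\{n<\sigma\}}.
\]
Then \eqref{eq:y} holds for all $n\ge m$, with bounded martingale differences $\zeta_{n+1}$ such that
\begin{equation}\label{eq:cov}
\|\Cov_n(\zeta_{n+1})-\Gamma(y_n)\|\le C\hat z_n^{\,\alpha}.
\end{equation}

\begin{lemma}\label{le:z}
We have $\E_m\hat z_n^2\le C\theta^2q_n^{-\kappa}$ and $\PP_m(\sigma<\infty,\,|z_\sigma|\ge\delta)\le C\theta^2$. Moreover, $z_n\to0$ almost surely on $\{\sigma=\infty\}$.
\end{lemma}

\begin{proof}
For $n<\sigma$, \eqref{eq:z} gives $\E_n|z_{n+1}|^2\le(1-\kappa/n)|z_n|^2+Cn^{-2}$. Iteration yields the first bound, since $\kappa<1$. Also, $|z_{n\wedge\sigma}|^2+C\sum_{j\ge n}j^{-2}$ is a nonnegative supermartingale. The maximal inequality gives the second bound. The supermartingale converges, and by the first bound its limit is zero on $\{\sigma=\infty\}$.
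\end{proof}

We now pull the process back along the flow. For $n\ge m$ let
\[
t_n=\sum_{j=m}^{n-1}\gamma_j,\qquad V_n=\Psi_{-t_n}(y_n),\qquad J_n=D\Psi_{-t_n}(y_n).
\]
By \eqref{eq:psi} and (A1), the first two derivatives of $\Psi_{t_n}$ and of $\Psi_{-t_n}$ are bounded by $Cq_n^\eta$.

\begin{lemma}\label{le:phase}
The sequence $\{V_n\}$ converges almost surely to a random vector $Y$, the asymptotic phase, and
\begin{equation}\label{eq:tail}
\E_n\sup_{j\ge n}|V_j-V_n|^2\le Cq_n^{2\eta}/n.
\end{equation}
The distances $d_n=|y_n-\Psi_{t_n}(Y)|$ tend to zero almost surely, and $\E_m\sup_nd_n^2\le C/m$.
\end{lemma}

\begin{proof}
By \eqref{eq:y}, $\Psi_{-\gamma_n}(y_{n+1})=y_n+\gamma_n\zeta_{n+1}+O(n^{-2})$. Applying $\Psi_{-t_n}$ we get
\begin{equation}\label{eq:V}
V_{n+1}-V_n=\gamma_nJ_n\zeta_{n+1}+O(q_n^\eta n^{-2}).
\end{equation}
Convergence and \eqref{eq:tail} follow from Doob's inequality. Next, $d_j\le Cq_j^\eta|V_j-Y|$. So \eqref{eq:tail} gives
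\[
\E_m\max_{2^im\le j<2^{i+1}m}d_j^2\le C2^{(4\eta-1)i}/m,
\]
and summing over $i\ge0$ proves the remaining claims.
\end{proof}

Here is the conditional Central Limit Theorem for the phase. We denote the total variation norm by $\|\cdot\|_1$.

\begin{proposition}\label{pr:clt}
The law $\mu$ of $Y$ given $\cF_m$ is almost surely absolutely continuous. There is an $\cF_m$-measurable matrix $\Lambda_m$, with $cI\le m\Lambda_m\le CI$, such that
\[
\|\mu-\cN(y_m,\Lambda_m)\|_1\le C\theta^{\alpha/4}.
\]
\end{proposition}

\begin{proof}
The proof has three steps.

\smallskip\noindent\emph{First step}: We predict at time $n\ge m$ the covariance of the remaining increments. For $v\in\R^k$ and $w=\Psi_{t_j}(v)$, define
\[
B_j(v)=D\Psi_{-t_j}(w)\,\Gamma(w)\,D\Psi_{-t_j}(w)^T.
\]
Then $B_j(V_j)=J_j\Gamma(y_j)J_j^T$, and
\[
cq_j^{-2\eta}I\le B_j(v)\le Cq_j^{2\eta}I,\qquad\|B_j(v)-B_j(v')\|\le Cq_j^{3\eta}|v-v'|^\alpha.
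\]
Hence the $\cF_n$-measurable matrix $\Lambda_n=\sum_{j\ge n}\gamma_j^2B_j(V_n)$ satisfies
\begin{equation}\label{eq:Lam}
cq_n^{-2\eta}I\le n\Lambda_n\le Cq_n^{2\eta}I.
\end{equation}
Put $\omega_n=(\theta q_n^{-\kappa/2})^\alpha$. These numbers are bounded and $\cF_m$-measurable, and $n^{-1/2}\le\omega_n^{1/\alpha}\le C\omega_n$. For $j\ge n$ let
\[
\Delta_j=\|J_j\Cov_j(\zeta_{j+1})J_j^T-B_j(V_n)\|.
\]
By \eqref{eq:cov}, Lemma \ref{le:z} and \eqref{eq:tail},
\begin{equation}\label{eq:Del}
\E_m\Delta_j\le Cq_j^{2\eta}\,\E_m\hat z_j^{\,\alpha}+Cq_j^{3\eta}\,\E_m|V_j-V_n|^\alpha\le Cq_j^{4\eta}\omega_n.
\end{equation}

\smallskip\noindent\emph{Second step}: We compare $\mu$ with the absolutely continuous measure $\nu_n=\E_m\,\cN(V_n,\Lambda_n)$, by Lindeberg's method. Let $\varphi$ be bounded with three bounded derivatives. For $j\ge n$, let $\varphi_j$ be the convolution of $\varphi$ with $\cN(0,\sum_{i\ge j}\gamma_i^2B_i(V_n))$, and let
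\[
M_j=V_n+\sum_{i=n}^{j-1}\gamma_iJ_i\zeta_{i+1}.
\]
Both $\E_j\varphi_{j+1}(M_{j+1})$ and $\varphi_j(M_j)$ are averages of $\varphi_{j+1}$ over a centered perturbation of $M_j$. Expanding to second order,
\[
|\E_j\varphi_{j+1}(M_{j+1})-\varphi_j(M_j)|\le C\gamma_j^2\Delta_j\|D^2\varphi\|_\infty+C\gamma_j^3q_j^{3\eta}\|D^3\varphi\|_\infty.
\]
We have $\E_m\varphi_n(M_n)=\int\varphi\,d\nu_n$ and $\varphi_j(M_j)\to\varphi(M_\infty)$. Also $|Y-M_\infty|\le Cq_n^\eta/n$, by \eqref{eq:V}. Summing over $j$ and using \eqref{eq:Del},
\begin{equation}\label{eq:lind}
\Big|\int\varphi\,d(\mu-\nu_n)\Big|\le Cq_n^{4\eta}\Big(\frac{\|D\varphi\|_\infty}{n}+\frac{\omega_n\|D^2\varphi\|_\infty}{n}+\frac{\|D^3\varphi\|_\infty}{n^2}\Big).
\end{equation}

\smallskip\noindent\emph{Third step}: We pass to total variation. Let $g_\rho$ be the density of $\cN(0,\rho^2I)$, and put $\rho_n=\omega_n^{1/4}n^{-1/2}$. Let $\rho$ be either $\rho_n$ or $\rho_{2n}$; their ratio is a constant. Apply \eqref{eq:lind} to $\varphi=\psi*g_\rho$ with $|\psi|\le1$, for which $\|D^i\varphi\|_\infty\le C\rho^{-i}$. Since $n^{-1/2}\le C\omega_n$, we obtain
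\[
\|\mu*g_\rho-\nu_n*g_\rho\|_1\le Cq_n^{4\eta}\omega_n^{1/4}.
\]
By \eqref{eq:Lam}, translating $\cN(V_n,\Lambda_n)$ by a vector $h$ changes it by at most $C|h|\sqrt n\,q_n^\eta$ in total variation. Therefore $\|\nu_n*g_\rho-\nu_n\|_1\le Cq_n^\eta\omega_n^{1/4}$. As $\omega_n^{1/4}=\theta^{\alpha/4}q_n^{-8\eta}$, it follows that
\begin{equation}\label{eq:cauchy}
\|\mu*g_{\rho_n}-\nu_n\|_1+\|\mu*g_{\rho_{2n}}-\nu_n\|_1\le C\theta^{\alpha/4}q_n^{-4\eta}.
\end{equation}
The right side is summable along $n=2^im$. So the densities $\mu*g_{\rho_n}$ converge in $L^1$ along this sequence. They also converge weakly to $\mu$, which is therefore absolutely continuous. Summing \eqref{eq:cauchy} gives $\|\mu-\nu_m\|_1\le C\theta^{\alpha/4}$, and $\nu_m=\cN(y_m,\Lambda_m)$.
\end{proof}

For Theorem \ref{th:pos} we must also bring the process within $O(m^{-1/2})$ of a prescribed point.

\begin{lemma}\label{le:steer}
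Assume that $p$ is attainable. There is $C_1$ with the following property. For every small enough $s>0$ and every $y^*$ with $|y^*|\le s$, there is $C_2$ such that, for all large $m$,
\[
\PP\big(x_m\in U,\ |z(x_m)|\le C_1s,\ |y(x_m)-y^*|\le C_2m^{-1/2}\big)>0.
\]
\end{lemma}

\begin{proof}
In this proof $(y_j,z_j)=H(x_j)$. Choose a large $n$ with $\PP(x_n\in U_s)>0$, and condition on this event. While $x_j\in U$, define
\[
h_j=-\Gamma^*(y_j,z_j)^{-1}\big(G(y_j)+(y_j-y^*)/\gamma_-\big).
\]
If $|y_j|\le6s$, then $|h_j|\le Cs$. So there is $C_0$, independent of $s$, such that
\[
|\E_j(\langle h_j,\zeta_{j+1}\rangle\zeta'_{j+1})|\le C_0s.
\]
Put
\[
D_j=|y_j-y^*|^2+\big((|z_j|-C_0s/\beta)_+\big)^2,
\]
and let $\tau$ be the first $j\ge n$ with $D_j\ge20s^2$. Note that $D_n\le5s^2$. Before $\tau$ we have $|y_j|\le6s$ and $|z_j|\le C_1s$, with $C_1=C_0/\beta+5$. Hence, for small $s$, we also have $x_j\in U$ and $|\langle h_j,\zeta_{j+1}\rangle|\le1/2$.

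For $m\ge n$, let $\mathbb Q$ be the probability on $\cF_m$ with density
\[
\prod_{n\le j<m\wedge\tau}\big(1+\langle h_j,\zeta_{j+1}\rangle\big)
\]
with respect to the conditioned law. Under $\mathbb Q$, for $j<m\wedge\tau$, the conditional mean of $G(y_j)+\zeta_{j+1}$ is $-(y_j-y^*)/\gamma_-$, and that of $\zeta'_{j+1}$ has norm at most $C_0s$. By \eqref{eq:y},
\begin{equation}\label{eq:steer}
\E_j^{\mathbb Q}|y_{j+1}-y^*|^2\le(1-2/j)|y_j-y^*|^2+Cj^{-2}.
\end{equation}
The second term of $D_j$ is a function of $z_j$ with Lipschitz gradient. By \eqref{eq:z}, its conditional mean increment is at most
\[
2\gamma_j(|z_j|-C_0s/\beta)_+(C_0s-\beta|z_j|)+Cj^{-2}\le Cj^{-2}.
\]
So $D_{j\wedge\tau}+C\sum_{i\ge j}i^{-2}$ is a supermartingale. If $n$ was chosen large enough, this gives $\mathbb Q(\tau\le m)\le1/3$.

Iterating \eqref{eq:steer} gives $\E^{\mathbb Q}(|y_m-y^*|^2;\,\tau>m)\le C_2^2/(3m)$, for some $C_2$ that depends on $n$ but not on $m$. By Markov's inequality, the event in the statement has $\mathbb Q$-probability at least $1/3$. Since $\mathbb Q\ll\PP$, the lemma follows.
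\end{proof}

For $s\le\delta$, let $T_s$ be the set of $v\in\R^k$ such that $|\Psi_t(v)|<s$ for all $t\ge0$ and $\Psi_t(v)$ converges to a point $v_\infty$ with $H^{-1}(v_\infty,0)\in S\cap U_s$. Along an orbit in $U$ the norm of $z$ decreases exponentially, so
\begin{equation}\label{eq:prod}
\cB(S,U_s)=H^{-1}\big(T_s\times\{|z|<s\}\big).
\end{equation}
In particular, $\cB(S,U_s)$ is null if and only if $T_s$ is null.

\begin{proof}[Proof of Theorem \ref{th:null}]
By Lindel\"of's theorem, it is enough to find for each $p\in S$ a neighborhood $U$ with $\PP(\lim x_n\in S\cap U)=0$. If $p$ is linearly unstable, Lemma \ref{le:unst} provides it.

Otherwise take $U=U_\delta$. By \eqref{eq:prod} the set $T_\delta$ is null, and so is $T=\bigcup_{i\ge0}\Psi_{-i}(T_\delta)$. On $\{\lim x_n\in S\cap U\}$ there are arbitrarily large $m$ for which $x_m\in U$ and $\sigma=\infty$. For such an $m$, Lemmas \ref{le:z} and \ref{le:phase} show that $H(\lim x_n)=(\lim_n\Psi_{t_n}(Y),0)$ almost surely. Since $G$ is bounded and $t_{n+1}-t_n\to0$, the whole orbit $\Psi_t(Y)$ converges, and hence $Y\in T$. By Proposition \ref{pr:clt}, this has probability zero for each $m$.
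\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
There is $p\in S$ such that $\cB(S,U')$ has positive measure for every open $U'\ni p$. Otherwise, countably many open sets $U'_i$ with $\cB(S,U'_i)$ null would cover $S$, and $\cB(S)\subset\bigcup_{i,j}\Phi_j^{-1}(\cB(S,U'_i))$ would be null. By Lemma \ref{le:unst}, this $p$ is not linearly unstable. By \eqref{eq:prod}, $\Leb T_s>0$ for every $s\le\delta$.

Take $s\le\delta/2$ small, and let $y^*$ be a Lebesgue density point of $T_s$. Work on the $\cF_m$-measurable event of Lemma \ref{le:steer}, which has positive probability. On it $\theta\le2C_1s$ for large $m$. The Gaussian law $\cN(y_m,\Lambda_m)$ has covariance of order $1/m$, and its center lies within $C_2m^{-1/2}$ of $y^*$. Hence it gives $T_s$ a mass that tends to 1, uniformly on this event, as $m\to\infty$.

If $Y\in T_s$ and $\sigma<\infty$, then either $|z_\sigma|\ge\delta$ or $d_\sigma\ge\delta/2$. Proposition \ref{pr:clt} and Lemmas \ref{le:z} and \ref{le:phase} therefore give
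\[
\PP_m(Y\in T_s,\ \sigma=\infty)\ge\cN(y_m,\Lambda_m)(T_s)-C\theta^{\alpha/4}-C\theta^2-C/m.
\]
The constant $C$ does not depend on $s$. Choosing first $s$ small and then $m$ large, we make the right side positive. On $\{Y\in T_s,\ \sigma=\infty\}$ we have $z_n\to0$ and $y_n-\Psi_{t_n}(Y)\to0$ almost surely, so $x_n$ converges to a point of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cubic}]
Use Lemma \ref{le:nf}(ii), with $\R^k$ identified with $N$ so that $Dy(p)$ is the orthogonal projection. By Theorems \ref{th:null} and \ref{th:pos} and by \eqref{eq:prod}, we must decide whether the orbits of $G$ that stay near 0 and tend to 0 fill a set of positive measure.

The manifold $\{z=0\}$ is tangent to $N$, so its point with $y=v$ is $x=p+v+O(|v|^2)$. At this point $F(x)=O(|v|^2)$, and the projection of $F(x)$ on $N$ is $-\nabla\cC(v)+o(|v|^2)$. Hence
\[
G(v)=Dy(x)F(x)=-\nabla\cC(v)+o(|v|^2).
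\]
Write $v=\varrho\vartheta$ with $|\vartheta|=1$. Since $G$ is $C^3$, the function $G(\varrho\vartheta)/\varrho^2$ extends to a $C^1$ function across $\varrho=0$. Dividing the field by $\varrho$, we obtain the $C^1$ system
\[
\varrho'=\varrho\big(-3\cC(\vartheta)+O(\varrho)\big),\qquad\vartheta'=-\nabla_{\rm sph}\,\cC(\vartheta)+O(\varrho),
\]
which has the same orbits for $\varrho>0$. Its rest points on $\{\varrho=0\}$ are the critical points of $\cC$ on the sphere. By assumption they are finitely many and hyperbolic. The sinks among them are exactly the local minima with a positive value.

If there is a sink, an open set of orbits has $\varrho\to0$. Conversely, the limit set of an orbit with $\varrho\to0$ is internally chain transitive for a gradient flow with finitely many rest points, so it is a single rest point \cite[Section 6]{Ben}. If there is no sink, all such orbits therefore lie in finitely many stable manifolds of positive codimension, which form a null set.
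\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vol}]
Let $Z$ be the set of equilibria. By Theorem \ref{th:null} it suffices to show that $\cB(Z)$ is null. If it is not, Egorov's theorem gives a compact set $Z'\subset Z$ and a set $A$ of positive measure on which $\operatorname{dist}(\Phi_i(x),Z')\to0$ uniformly as $i\to\infty$. Since $Z'$ is null, $\int_{\Phi_i(A)}w\to0$. By Liouville's formula this integral is nondecreasing in $i$, which is a contradiction.
\end{proof}

\section{A final remark on the scope of the criterion}

With steps of order $1/n$, the noise decays exponentially in the time of the flow, and so faster than the center directions can amplify it. This is why the phase exists, and some such condition is needed. For $F(x)=x^2$ on the line, the basin of 0 is a half-line. Yet, with steps $n^{-a}$ and $a>1/2$ below a threshold, the process almost surely does not converge to 0 \cite{Kar}. So Theorem \ref{th:pos} fails for such steps. We have not decided whether Theorem \ref{th:null} survives. Our results also say nothing about limit sets with more than one point, or about equilibria on the boundary of the simplex at which the noise of an urn vanishes in a neutral direction.

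\end{document}
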